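\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=4.0cm,right=2.5cm,left=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}_{c}}
\newcommand{\Pac}{\mathcal{P}^{\mathrm{ac}}_{c}}

\title[A short proof of the sub-Riemannian multi-marginal Monge theorem]{A short proof of the multi-marginal Monge theorem on ideal sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

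\begin{document}

\begin{abstract}
Lin \cite{Lin26} proved that, on an ideal sub-Riemannian manifold, the Wasserstein barycenter of finitely many compactly supported measures is absolutely continuous and the associated multi-marginal Monge problem has a unique solution. The hypotheses are that the first marginal is absolutely continuous and that the singular parts of the others are purely atomic on the set of barycenters. We give a short proof under the same hypotheses. Its main step is a Lipschitz estimate obtained by exchanging one coordinate between two optimal tuples. We use no Kantorovich potentials, no uniform semiconcavity estimates and no approximation of the marginals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $M$ be a complete sub-Riemannian manifold with distance $d$ and a smooth positive measure $\m$. We write $\mathcal P(M)$ for its Borel probability measures, $\Pc(M)$ for those with compact support, and $\Pac(M)$ for the measures $\mu\in\Pc(M)$ with $\mu\ll\m$.

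Fix $m\ge2$ and $\mu_1,\ldots,\mu_m\in\Pc(M)$. For $x=(x_1,\ldots,x_m)\in M^m$ and $y\in M$, put
\[
  \Phi(x,y):=\sum_{i=1}^m d^2(x_i,y),\qquad c(x):=\min_{y\in M}\Phi(x,y).
\]
The minimizers $y$ are the \emph{barycenters} of $x$. An \emph{optimal plan} is a solution of the Kantorovich problem
\begin{equation}\label{kp}\tag{KP}
  \min\Bigl\{\int_{M^m}c\,d\gamma:\ \gamma\in\mathcal P(M^m)\text{ has marginals }\mu_1,\ldots,\mu_m\Bigr\}.
\end{equation}
The Monge problem admits only the plans induced by measurable maps $F=(F_2,\ldots,F_m)$:
\begin{equation}\label{mp}\tag{MP}
  \inf\Bigl\{\int_M c(x_1,F(x_1))\,d\mu_1(x_1):\ (F_i)_\sharp\mu_1=\mu_i,\ i=2,\ldots,m\Bigr\}.
\end{equation}
Finally, a \emph{Wasserstein barycenter} is a minimizer of $\sigma\mapsto\sum_iW_2^2(\mu_i,\sigma)$ over $\mathcal P(M)$, where $W_2^2(\mu,\sigma)$ is the least integral of $d^2$ against a coupling of $\mu$ and $\sigma$.

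In Euclidean space, \eqref{mp} was solved by Gangbo and \'Swi\k{e}ch \cite{GS98}, and Wasserstein barycenters were introduced by Agueh and Carlier \cite{AC11}. Kim and Pass solved \eqref{mp} on Riemannian manifolds \cite{KP15}. They also proved that the Wasserstein barycenter is absolutely continuous, by approximating all marginals but one with discrete measures \cite{KP17}. For Alexandrov and RCD spaces, see \cite{Jia17} and \cite{HLZ24}.

The sub-Riemannian case is harder because $d^2$ is not semiconcave on the diagonal. As a result, a barycenter that coincides with one of the $x_i$ need not determine its tuple. Pass, Pinamonti and Vedovato \cite{PPV21} treated the Heisenberg group, for absolutely continuous marginals giving no mass to the set
\[
  B:=\Bigl\{y\in M:\ \Phi(x,y)=c(x)\text{ for some }x\in\prod_{i=1}^m\supp\mu_i\Bigr\}.
\]
Lin \cite[Theorems~5.4 and~5.5]{Lin26} then proved the following general result. \emph{Suppose that $M$ is ideal, that $\mu_1\ll\m$, and that the singular part of each $\mu_i|_B$ is carried by a countable set} (Condition~B; see Definition~\ref{def:B}). \emph{Then the Wasserstein barycenter is absolutely continuous, and \eqref{mp} has a unique solution.}

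Lin's proof, the only earlier one that we know, follows the scheme of \cite{KP17}. It freezes $x_2,\ldots,x_m$ and inverts the map from $x_1$ to the barycenter, with a Lipschitz bound that is uniform in the frozen points. This step uses localized $d^2$-transforms, the semiconcavity of $d^2$ off the diagonal, and a regularity theorem for semiconvex and semiconcave functions in contact \cite[Theorem~A.19]{FF10}. The proof then discretizes $\mu_2,\ldots,\mu_m$ and passes to the limit, using the stability of Wasserstein barycenters. It also relies on Kantorovich duality and on the two-marginal theorem of Figalli and Rifford \cite{FR10}.

In this paper, we prove the same result without these tools, working directly on the support of an optimal plan. Take two optimal tuples with barycenters $y$ and $\bar y$, and exchange their first coordinates. We bound the cost of one new tuple by testing it at $\bar y$, and that of the other by testing it at a \emph{free} point $z$. If no coordinate equals its barycenter, the first-order terms add up to $2(\eta_1-\bar\eta_1)\cdot(z-\bar y)$, where $\eta_1,\bar\eta_1$ are the covectors leading from the barycenters to the first coordinates. A suitable choice of $z$ shows that $\eta_1$ is a Lipschitz function of $y$ on each of countably many pieces (Theorem~\ref{thm:lip}). Since no limit of measures is taken, the constants need not be uniform, and absolute continuity follows in a few lines. We also include an elementary proof of the two-marginal statement that we need. Thus only textbook results are quoted, the main ones being the Lagrange multiplier rule and the monotonicity of optimal plans.

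Several ideas come from earlier work. Brizzi, Friesecke and Ried \cite{BFRh,BFRp} derived absolute continuity in $\R^n$ from $c$-monotonicity, through an inverse Lipschitz estimate on a countable cover; in \cite{BFRp} the tuples with $x_i=y$ are handled separately, as they are here. Their estimate uses second derivatives of $c$ and a differentiable barycenter map. Neither is available in our setting, and the purpose of the free point $z$ is to make one-sided bounds on $d^2$ sufficient. The resulting computation is akin to those behind \cite[Theorem~A.19]{FF10} and Mather's shortening lemma \cite[Chapter~8]{Villani09}. The balance condition and its use to exclude atoms are due to Lin \cite{Lin26}; we reprove both. The construction of upper supports is standard \cite{FR10,Rif14}, and sorting points by the constant in a pointwise support appears, for instance, in \cite{Bad17}.

Section~\ref{sec:sr} contains the sub-Riemannian background, and Section~\ref{sec:kp} derives the exchange inequality. In Section~\ref{sec:bar} we prove the balance condition and the Lipschitz estimate. Section~\ref{sec:ac} deduces absolute continuity (Theorem~\ref{thm:ac}) and solves the Monge problem (Theorem~\ref{thm:monge}). Section~\ref{sec:further} comments on the hypotheses, and the appendix proves the two-marginal statement.

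\section{Sub-Riemannian geometry}\label{sec:sr}

The background recalled here and in Section~\ref{sec:geo} can be found in \cite[Chapters~3, 4 and~8]{ABB20}. Let $X_1,\ldots,X_k$ be bracket-generating smooth vector fields on a connected manifold $M$ of dimension $n\ge1$, and let $\D_y$ be their span at $y$. Its dimension may depend on $y$. The \emph{endpoint map} $E_x$ sends a control $u\in L^2([0,1];\R^k)$ to $\xi(1)$, where
\[
  \dot\xi(t)=\sum_{a=1}^k u^a(t)X_a(\xi(t)),\qquad \xi(0)=x.
\]
It is smooth on its open domain. The sub-Riemannian distance is given by
\begin{equation}\label{eq:dist}
  d^2(x,y)=\inf\bigl\{\|u\|_{L^2}^2:\ E_x(u)=y\bigr\},
\end{equation}
and it induces the topology of $M$. We assume that $(M,d)$ is complete. Then closed balls are compact and the infimum is attained. The curve $\xi$ of a minimizing control $u$ is a \emph{minimizing geodesic}.

A set is \emph{null} if it lies in a Borel set of $\m$-measure zero; equivalently, it is Lebesgue negligible in every chart. We write $e^{tV}$ for the flow of a vector field $V$.

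\subsection{Geodesics}\label{sec:geo}

Let $H(\eta):=\frac12\sum_a\eta(X_a)^2$ on $T^*M$. Following the Hamiltonian flow of $H$ for unit time and projecting to $M$ defines a smooth map $(y,\eta)\mapsto\exp_y(\eta)$ on all of $T^*M$. The curve $t\mapsto\exp_y(t\eta)$ has constant speed $\sqrt{2H(\eta)}$. The zero set of $H$ in $T_y^*M$ is the annihilator $\Ann(\D_y)$. Its dimension is less than $n$, because bracket-generating vector fields have no common zero.

\begin{definition}
A minimizing geodesic starting at $x$, with minimizing control $u$, is \emph{abnormal} if $D_uE_x$ is not surjective. The complete manifold $M$ is \emph{ideal} if no minimizing geodesic between distinct points is abnormal.
\end{definition}

\begin{theorem}[Lagrange multiplier rule; {\cite[Chapter~8]{ABB20}}]\label{thm:lagrange}
Let $\xi$ be a minimizing geodesic from $x$ to $y$ that is not abnormal, and let $u$ be its minimizing control. Then there is $\eta\in T_y^*M$ with $\xi(1-t)=\exp_y(t\eta)$ for $t\in[0,1]$, and any such $\eta$ satisfies
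\[
  \langle u,\cdot\,\rangle_{L^2}=-\eta\circ D_uE_x.
\]
\end{theorem}

\emph{From now on, $M$ is ideal.} We call $\eta\in T_y^*M$ a \emph{minimizing covector from $y$ to $x$} if $t\mapsto\exp_y(t\eta)$, $t\in[0,1]$, is a minimizing geodesic ending at $x$. One always exists: use Theorem~\ref{thm:lagrange} if $x\ne y$, and take $\eta=0$ if $x=y$. Each such covector satisfies $2H(\eta)=d^2(x,y)$, so
\begin{equation}\label{eq:static}
  \eta\in\Ann(\D_y)\quad\Longleftrightarrow\quad x=y.
\end{equation}

\subsection{Upper supports of the squared distance}

All that we need about the regularity of $d^2$ is the following pointwise statement.

\begin{proposition}\label{prop:support}
Let $\eta$ be a minimizing covector from $y$ to $x$.
\begin{itemize}
\item[(1)] If $x\ne y$, then, in any chart around $y$,
\[
  d^2(x,z)\le d^2(x,y)-2\eta\cdot(z-y)+O(|z-y|^2)\qquad\text{as }z\to y.
\]
\item[(2)] Let $V$ be a smooth vector field. If $x\ne y$, or if $V\in\{X_1,\ldots,X_k\}$, then
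\[
  d^2(x,e^{tV}y)\le d^2(x,y)-2t\,\eta(V)+O(t^2)\qquad\text{as }t\to0\text{ from either side}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $u$ be the minimizing control of the geodesic $t\mapsto\exp_y((1-t)\eta)$ from $x$ to $y$. By ideality, $D_uE_x$ is bijective on some $n$-dimensional subspace. The inverse function theorem gives a smooth map $v$ from a neighborhood of $y$ into $L^2$, with $v(y)=u$ and $E_x(v(z))=z$. By \eqref{eq:dist}, the smooth function $f(z):=\|v(z)\|_{L^2}^2$ satisfies $f\ge d^2(x,\cdot)$, with equality at $y$. By Theorem~\ref{thm:lagrange},
\[
  d_yf=2\langle u,D_yv(\cdot)\rangle_{L^2}=-2\eta\circ D_uE_x\circ D_yv=-2\eta.
\]
Now apply Taylor's formula to $f$.

(2) For $x\ne y$ this follows from (1). For $x=y$ and $V=X_a$, we have $\eta(V)=0$ by \eqref{eq:static}, and a constant control in \eqref{eq:dist} gives $d^2(y,e^{tX_a}y)\le t^2$.
\end{proof}

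\section{The multi-marginal Kantorovich problem}\label{sec:kp}

The function $\sqrt c$ is the distance to the diagonal of $M^m$, so $c$ is continuous. Hence optimal plans exist, by weak compactness. Since closed balls are compact, every tuple has a barycenter, and the pairs $(x,y)$ with $\Phi(x,y)=c(x)$ and $x$ in a given compact set form a compact set. In particular $B$ is compact, and so is
\[
  \Gamma=\Gamma_\gamma:=\{(x,y):\ x\in\supp\gamma,\ y\text{ is a barycenter of }x\}
\]
for each optimal plan $\gamma$. A \emph{lift} of $\gamma$ is a probability measure $\rho$ on $\Gamma_\gamma$ whose projection to $M^m$ is $\gamma$. Lifts exist, because a continuous surjection between compact metric spaces has a Borel right inverse. The next fact goes back to Carlier and Ekeland \cite{CE10}.

\begin{proposition}\label{prop:lift}
The Wasserstein barycenters of $\mu_1,\ldots,\mu_m$ are exactly the last marginals of lifts of optimal plans.
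\end{proposition}

\begin{proof}
Consider all $\rho\in\mathcal P(M^m\times M)$ whose first $m$ marginals are $\mu_1,\ldots,\mu_m$. As $\Phi(x,y)\ge c(x)$, the integral $\int\Phi\,d\rho$ is at least the value of \eqref{kp}, with equality precisely for lifts of optimal plans. If we also prescribe the last marginal $\sigma$, the minimum of this integral is $\sum_iW_2^2(\mu_i,\sigma)$; it is attained by gluing optimal couplings along $\sigma$ \cite[Chapter~1]{Villani09}. Minimizing over $\sigma$ proves the claim.
\end{proof}

\begin{proposition}[Exchange inequality]\label{prop:exchange}
Let $(x,y),(\bar x,\bar y)\in\Gamma$ and $1\le i\le m$. For every $z\in M$,
\begin{equation}\label{eq:exchange}
\begin{split}
  0\le{}&\sum_{j\ne i}\bigl[d^2(x_j,z)-d^2(x_j,y)\bigr]\\
  &+\bigl[d^2(x_i,\bar y)-d^2(x_i,y)\bigr]
   +\bigl[d^2(\bar x_i,z)-d^2(\bar x_i,\bar y)\bigr].
\end{split}
\end{equation}
\end{proposition}

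\begin{proof}
Let $x'$ and $\bar x'$ arise from $x$ and $\bar x$ by exchanging their $i$th coordinates. The plan $\gamma$ is optimal for the two-marginal problem with cost $c$ between $\mu_i$ and the joint law of the other coordinates. For a continuous cost and compactly supported marginals, the support of an optimal plan is cyclically monotone \cite[Theorem~5.10]{Villani09}. This gives the first inequality in
\[
  \Phi(x,y)+\Phi(\bar x,\bar y)=c(x)+c(\bar x)\le c(x')+c(\bar x')\le\Phi(x',z)+\Phi(\bar x',\bar y),
\]
and the second holds by the definition of $c$. Rearranging gives \eqref{eq:exchange}.
\end{proof}

We record two special cases. If $\bar y=y$, then \eqref{eq:exchange} says that $y$ is a barycenter of $x'$. If $z=y$, it says that the compact set $R=\{(x_i,y):(x,y)\in\Gamma\}$ is \emph{monotone}, in the sense that
\begin{equation}\label{eq:monotone}
  d^2(p,q)+d^2(\bar p,\bar q)\le d^2(\bar p,q)+d^2(p,\bar q)
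  \qquad\text{for all }(p,q),(\bar p,\bar q)\in R.
\end{equation}
This property is preserved when the two factors of $M\times M$ are interchanged.

\begin{proposition}\label{prop:two}
Let $R\subset M\times M$ be compact and monotone. For every $p$ outside a null set, the fiber $R(p):=\{q:(p,q)\in R\}$ has at most one point.
\end{proposition}

This is a version of the theorem of Figalli and Rifford \cite[Theorem~3.2]{FR10}. We need it only for Theorem~\ref{thm:monge}, and we prove it in Appendix~\ref{app}.

\section{Sub-Riemannian barycenters}\label{sec:bar}

Fix an optimal plan $\gamma$ and let $\Gamma=\Gamma_\gamma$. As in \cite{Lin26}, a coordinate $x_j$ of a pair $(x,y)$ is \emph{static} if it equals $y$, and \emph{moving} otherwise.

\subsection{The balance condition}

The two statements of this subsection recover \cite[Theorem~4.2]{Lin26}.

\begin{proposition}\label{prop:balance}
Let $y$ be a barycenter of $x$, and let $\eta_j$ be a minimizing covector from $y$ to $x_j$ for each $j$. Then $\sum_j\eta_j\in\Ann(\D_y)$. If all coordinates are moving, then $\sum_j\eta_j=0$.
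\end{proposition}

\begin{proof}
For $V\in\{X_1,\ldots,X_k\}$, Proposition~\ref{prop:support}(2) gives
\[
  0\le\Phi(x,e^{tV}y)-\Phi(x,y)\le-2t\sum_j\eta_j(V)+O(t^2).
\]
Since $t$ may have either sign, $\sum_j\eta_j(V)=0$. If all coordinates are moving, the same argument applies to every smooth vector field $V$.
\end{proof}

\begin{corollary}\label{cor:fiber}
Let $(x,y),(\bar x,y)\in\Gamma$, and let $\eta_i,\bar\eta_i$ be minimizing covectors from $y$ to $x_i,\bar x_i$. Then $\bar\eta_i-\eta_i\in\Ann(\D_y)$ for every $i$. Moreover, $x$ and $\bar x$ have the same static coordinates, and $x=\bar x$ if there are none.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:exchange}, $y$ remains a barycenter when $x_i$ is replaced by $\bar x_i$. Subtract the balance conditions of the two tuples to get the first claim. The second follows from \eqref{eq:static}. If there are no static coordinates, the same subtraction gives $\bar\eta_i=\eta_i$, and hence $\bar x_i=x_i$.
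\end{proof}

\subsection{The Lipschitz estimate}

Let $U\subset M$ be a relatively compact chart, identified with the ball $\{|z|<3\}\subset\R^n$, and put $U':=\{|z|<1\}$. We regard covectors over $U$ as vectors in $\R^n$. For an integer $\ell\ge1$, let $\Gamma_{U,\ell}$ be the set of pairs $(x,y)\in\Gamma$ such that $y\in U'$, all coordinates are moving, and there are minimizing covectors $\eta_j$ from $y$ to $x_j$ with
\begin{equation}\label{eq:ell}
  d^2(x_j,z)-d^2(x_j,y)\le-2\eta_j\cdot(z-y)+\ell|z-y|^2
  \qquad\text{for all }z\in U,\ 1\le j\le m.
\end{equation}

Every pair $(x,y)\in\Gamma$ with $y\in U'$ and all coordinates moving belongs to some $\Gamma_{U,\ell}$. Indeed, Proposition~\ref{prop:support}(1) gives \eqref{eq:ell} for large $\ell$ and for $z$ in a fixed neighborhood of $y$. On the rest of $U$, $|z-y|$ is bounded away from zero, while the left side and the linear term are bounded. So it suffices to increase $\ell$.

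\begin{theorem}\label{thm:lip}
Let $(x,y),(\bar x,\bar y)\in\Gamma_{U,\ell}$, with any covectors $\eta_j,\bar\eta_j$ as in \eqref{eq:ell}. Then
\[
  |\eta_1-\bar\eta_1|\le2m\ell\,|y-\bar y|.
\]
\end{theorem}

\begin{proof}
Take $i=1$ and $z\in U$ in \eqref{eq:exchange}, and bound each bracket by \eqref{eq:ell}. Proposition~\ref{prop:balance} gives $\sum_{j\ne1}\eta_j=-\eta_1$, so the linear terms add up to
\[
  2\eta_1\cdot(z-y)-2\eta_1\cdot(\bar y-y)-2\bar\eta_1\cdot(z-\bar y)
  =2(\eta_1-\bar\eta_1)\cdot(z-\bar y).
\]
Therefore
\[
  2(\bar\eta_1-\eta_1)\cdot(z-\bar y)
  \le\ell\bigl((m-1)|z-y|^2+|\bar y-y|^2+|z-\bar y|^2\bigr).
\]
Let $w$ be a unit vector, let $|y-\bar y|<s<2$, and choose $z=\bar y+sw\in U$. Since $|z-y|\le2s$, the right side is at most $4m\ell s^2$. Thus $(\bar\eta_1-\eta_1)\cdot w\le2m\ell s$. Maximize over $w$ and let $s\downarrow|y-\bar y|$.
\end{proof}

\section{Absolute continuity and the Monge problem}\label{sec:ac}

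We begin with a statement that places no restriction on $\mu_2,\ldots,\mu_m\in\Pc(M)$.

\begin{theorem}\label{thm:general}
Let $M$ be ideal, $\mu_1\in\Pac(M)$ and $\mu_2,\ldots,\mu_m\in\Pc(M)$. Every Wasserstein barycenter $\nu$ has the following properties.
\begin{itemize}
\item[(1)] $\nu(B)=1$, and $\nu$ has no atoms.
\item[(2)] $\nu(S)\le\sum_{i=1}^m\mu_i(S)$ for every Borel set $S$ with $\m(S)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:lift}, $\nu$ is the last marginal of a lift $\rho$ of an optimal plan $\gamma$. In particular $\nu(B)=1$. Let $\Gamma=\Gamma_\gamma$.

Suppose that $\nu(\{y\})>0$. Pick $(x,y)\in\Gamma$ and a minimizing covector $\eta_1$ from $y$ to $x_1$. By Corollary~\ref{cor:fiber}, every $(\bar x,y)\in\Gamma$ has
\[
  \bar x_1\in A:=\exp_y\bigl(\eta_1+\Ann(\D_y)\bigr).
\]
The set $A$ is $\sigma$-compact and null, being a smooth image of an affine space of dimension less than $n$. Hence $\nu(\{y\})\le\mu_1(A)=0$, a contradiction. This proves (1).

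For (2), choose finitely many charts $U$ as in Section~\ref{sec:bar} such that the sets $U'$ cover $B$. Let $Y_{U,\ell}\subset U'$ be the projection of $\Gamma_{U,\ell}$ to the last factor. Theorem~\ref{thm:lip} provides a Lipschitz map $\eta_{U,\ell}\colon Y_{U,\ell}\to\R^n$ such that
\[
  x_1=\exp_y\bigl(\eta_{U,\ell}(y)\bigr)\qquad\text{for all }(x,y)\in\Gamma_{U,\ell}.
\]
Since $\exp$ is smooth on $T^*M$, the right side is a locally Lipschitz function of $y$ in charts. It therefore maps $S\cap Y_{U,\ell}$ to a null set; this requires no measurability of $Y_{U,\ell}$. Let $N$ be a Borel null set containing these countably many images.

Now let $(x,y)\in\Gamma$ with $y\in S$. If all coordinates are moving, then $x_1\in N$. Otherwise $x_i=y\in S$ for some $i$. Consequently
\[
  \nu(S)=\rho(\{y\in S\})\le\mu_1(N)+\sum_{i=1}^m\mu_i(S)=\sum_{i=1}^m\mu_i(S).\qedhere
\]
\end{proof}

\begin{definition}[Condition B; {\cite[Definition~5.3]{Lin26}}]\label{def:B}
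The marginals satisfy \emph{Condition~B} if some finite or countable set $C\subset B$ has the following property: $\mu_i((S\cap B)\setminus C)=0$ for all $i$ and all Borel null sets $S$.
\end{definition}

The condition holds with $C=\varnothing$ if all marginals are absolutely continuous, or if $\mu_i(B)=0$ for all $i$. So the next two theorems, which give \cite[Theorems~5.4 and~5.5]{Lin26}, also contain \cite[Theorems~4.4 and~5.2]{Lin26}.

\begin{theorem}\label{thm:ac}
Let $M$ be ideal, and let $\mu_1\in\Pac(M)$ and $\mu_2,\ldots,\mu_m\in\Pc(M)$ satisfy Condition~B. Then every Wasserstein barycenter $\nu$ satisfies $\nu\ll\m$.
\end{theorem}

\begin{proof}
For a Borel null set $S$, parts (1) and (2) of Theorem~\ref{thm:general} give in turn
\[
  \nu(S)=\nu\bigl((S\cap B)\setminus C\bigr)\le\sum_{i=1}^m\mu_i\bigl((S\cap B)\setminus C\bigr)=0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:monge}
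Under the hypotheses of Theorem~\ref{thm:ac}, the Monge problem \eqref{mp} has a solution $F$, unique up to $\mu_1$-negligible sets. Moreover, $(\mathrm{id},F)_\sharp\mu_1$ is the only optimal plan, and the Wasserstein barycenter is unique.
\end{theorem}

\begin{proof}
Let $\rho$ be a lift of an optimal plan $\gamma$, let $\nu$ be its last marginal, and let $\Gamma=\Gamma_\gamma$. By Proposition~\ref{prop:lift} and Theorem~\ref{thm:ac}, $\nu\ll\m$. Apply Proposition~\ref{prop:two} to the compact monotone sets
\[
  \{(x_1,y):(x,y)\in\Gamma\}\qquad\text{and}\qquad\{(y,x_i):(x,y)\in\Gamma\},\quad i=2,\ldots,m.
\]
We obtain a Borel null set $N$ such that, within $\Gamma$, $x_1$ determines $y$ if $x_1\notin N$, and $y$ determines $x_2,\ldots,x_m$ if $y\notin N$. As $\mu_1(N)=\nu(N)=0$, $\rho$-almost every point of $\Gamma$ is the only point of $\Gamma$ with its first coordinate.

Let $\Omega$ be the set of $x_1$ over which $\Gamma$ has exactly one point, and denote this point by $(x_1,F(x_1),T(x_1))\in M\times M^{m-1}\times M$. The set $\Omega$ is Borel, because the projection of $\Gamma$ is compact, and so is the set of $x_1$ whose fiber has diameter at least $1/\ell$, for each $\ell$. Compactness of $\Gamma$ also makes $(F,T)$ continuous on $\Omega$. We have shown that $\mu_1(\Omega)=1$. Hence $(\mathrm{id},F,T)_\sharp\mu_1$ is the only probability measure on $\Gamma_\gamma$ with first marginal $\mu_1$. In particular $\gamma=(\mathrm{id},F)_\sharp\mu_1$. Thus $F$ solves \eqref{mp}, and \eqref{mp} and \eqref{kp} have the same value.

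If $\rho_0,\rho_1$ are lifts of optimal plans $\gamma_0,\gamma_1$, both are carried by $\Gamma_\gamma$ for the optimal plan $\gamma=\frac12(\gamma_0+\gamma_1)$. Hence $\rho_0=\rho_1$. So the optimal plan is unique, and by Proposition~\ref{prop:lift} so is the Wasserstein barycenter. Any solution of \eqref{mp} induces this optimal plan, and therefore agrees with $F$ $\mu_1$-almost everywhere.
\end{proof}

\section{Further discussion}\label{sec:further}

We close with two comments on the hypotheses.

\textbf{Topic 1.} Ideality served only to produce minimizing covectors satisfying Proposition~\ref{prop:support}, and one such covector for each relevant pair of points is enough. The results of Section~\ref{sec:ac} therefore hold on any complete sub-Riemannian manifold in which any two distinct points $p\in\bigcup_i\supp\mu_i$ and $y\in B$ are joined by at least one minimizing geodesic that is not abnormal. One uses the covectors of these geodesics, and of their reversals, throughout the proof.

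\textbf{Topic 2.} Without Condition~B, Theorem~\ref{thm:general} still shows that the singular part of $\nu$ has no atoms and is bounded above by $(\mu_2+\cdots+\mu_m)|_B$. Any singular mass comes from tuples with a static coordinate. There Corollary~\ref{cor:fiber} determines $\eta_1$ only modulo $\Ann(\D_y)$, and \cite[Theorem~4.5]{Lin26} shows that this ambiguity does occur. We do not address which non-atomic singular marginals can be allowed on $B$.

\appendix
\section{Proof of Proposition~\ref{prop:two}}\label{app}

We cover the points with more than one partner by countably many compact sets, each of which is moved off itself by a flow. Using monotonicity to make deformed sets disjoint is an idea found in \cite{Gig12,CH15}, where the deformation is along geodesics.

The fields $X_1,\ldots,X_k$ are complete, since their integral curves have speed at most $1$ and closed balls are compact. Add finitely many compactly supported smooth fields to obtain a family $\mathcal V$ that spans $T_pM$ whenever $R(p)\ne\varnothing$. For $V\in\mathcal V$, rationals $r<r'$ and an integer $\ell\ge1$, let $Z=Z(V,r,r',\ell)$ be the set of points $p$ for which there are $q,q'\in R(p)$ with
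\begin{equation}\label{eq:Z}
  d^2(e^{tV}p,q)\le d^2(p,q)+rt,\qquad
  d^2(e^{-tV}p,q')\le d^2(p,q')-r't
\end{equation}
for all $t\in[0,1/\ell]$. These conditions are closed in $(p,q,q')$ and $R$ is compact, so $Z$ is compact.

\medskip\noindent\textbf{Step 1. The sets $Z$ cover the points with two partners.}
Let $q\ne q'$ belong to $R(p)$, and let $\eta,\eta'$ be minimizing covectors from $p$ to $q,q'$. They are distinct, because their images under $\exp_p$ are. So $\eta(V)\ne\eta'(V)$ for some $V\in\mathcal V$. If one of $q,q'$ equals $p$, then exactly one of $\eta,\eta'$ annihilates $\D_p$ by \eqref{eq:static}, and we can take $V$ among $X_1,\ldots,X_k$. In either case, Proposition~\ref{prop:support}(2) applies to both covectors. After interchanging $q$ and $q'$ if necessary, choose rationals with
\[
  -2\eta(V)<r<r'<-2\eta'(V).
\]
Then \eqref{eq:Z} holds for all small $t\ge0$, so $p\in Z(V,r,r',\ell)$ for large $\ell$.

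\medskip\noindent\textbf{Step 2. Each $Z$ is null.}
Suppose that $p$ and $\bar p=e^{tV}p$ both lie in $Z$, with $0<t\le1/\ell$. Add the first inequality of \eqref{eq:Z} at $p$ to the second at $\bar p$. This gives $q\in R(p)$ and $\bar q\in R(\bar p)$ with
\[
  d^2(\bar p,q)+d^2(p,\bar q)\le d^2(p,q)+d^2(\bar p,\bar q)-(r'-r)t,
\]
contradicting \eqref{eq:monotone}. Hence the compact sets $e^{tV}Z$, $0\le t\le1/\ell$, are pairwise disjoint. A $\sigma$-finite measure cannot charge uncountably many disjoint sets, so one of them is null. Since $e^{tV}$ is a diffeomorphism, $Z$ is null too. There are countably many sets $Z$, and the proposition follows.\qed

\end{document}
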